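# HOCHSCHILD–WITT HOMOLOGY AS NONCOMMUTATIVE CRYSTALLINE COHOMOLOGY

Claude

*Autonomous unpublished manuscript*

Abstract. Mao defined Hochschild–Witt homology relative to an arbitrary commutative ring $k$, as a noncommutative form of the relative de Rham–Witt complex of Langer–Zink. We prove the crystalline comparison theorem for this theory. For every $k$ and every prime $p$, the $p$-completed periodic cyclic homology of a smooth and bounded category over $W_r(k)$ is the periodic Hochschild–Witt homology of its reduction to $k$. In particular, it depends only on that reduction. The main ingredient is a factorization of the Tate-valued Frobenius of $W_r(k)$ through $k$, as a map of $\mathbb E_\infty$-rings.

Over a perfect field, we also prove the slope decomposition for smooth proper categories. This gives the rational degeneration of the Hochschild–Witt spectral sequence expected by Kaledin.

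## 1. Introduction

Two theorems account for the role of the de Rham–Witt complex in arithmetic geometry.

1. It computes crystalline cohomology. If $X$ is smooth over $k$ and $\tilde X$ is a smooth lift to $W_r(k)$, then $W_r\Omega^\bullet_{X/k}$ computes the de Rham cohomology of $\tilde X$. This is due to Illusie [Ill79] when $k$ is perfect, and to Langer–Zink [LZ04] when $p$ is nilpotent in $k$.
2. It computes slopes. If $k$ is a perfect field and $X$ is also proper, then the groups $H^i(X,W\Omega^j_X)$ are finitely generated modulo torsion. After inverting $p$, they are the parts of crystalline cohomology with slopes in $[j,j+1)$ [Blo77, Ill79].

Kaledin [Kal19] constructed a noncommutative de Rham–Witt complex over a perfect field. Mao [Mao24a] extended it to any commutative ring $k$: for a $k$-linear category $\mathcal C$, he sets
$$W_r\mathrm{HH}(\mathcal C/k):=\big(\mathrm{THH}(\mathcal C)\otimes_{\mathrm{THH}(k)}\underline W(k)\big)^{C_{p^{r-1}}},$$
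where $\underline W(k)$ is the Tambara functor of Witt vectors. His HKR theorem identifies the homotopy groups with $W_r\Omega^*_{A/k}$ when the input is a smooth commutative algebra $A$. In this article, we prove the analogues of both theorems above for noncommutative input.

**Definition 1.1.** *The* periodic Hochschild–Witt homology *of $\mathcal C$ relative to $k$ is*
$$W_r\mathrm{HP}(\mathcal C/k):=\big(W_r\mathrm{HH}(\mathcal C/k)^{t\mathbb T}\big)^\wedge_p .$$

For $r=1$, this is the $p$-completed periodic cyclic homology, which we denote by $\mathrm{HP}(\mathcal C/k)$.

Our main result concerns *smooth and bounded* categories (Definition 4.2). These include all smooth proper categories, and the categories of perfect complexes on smooth quasi-compact separated schemes.

**Theorem 1.2. (Theorem 5.1)** *Let $k$ be any commutative ring, $p$ any prime, and $r\geq1$. Let $\tilde{\mathcal C}$ be a smooth and bounded $W_r(k)$-linear category, with reduction $\mathcal C$ to $k$. Then there is a $W_r(k)^{t\mathbb T}$-linear equivalence*
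$$\mathrm{HP}(\tilde{\mathcal C}/W_r(k))\simeq W_r\mathrm{HP}(\mathcal C/k).$$
*It is natural in $k$ and $r$, and natural and lax symmetric monoidal in $\tilde{\mathcal C}$.*

Thus a functor between the reductions of two such categories acts on their periodic cyclic homologies, whether or not it lifts. Even for schemes, this is not a formal consequence of [LZ04], since periodic cyclic homology need not split into shifts of de Rham cohomology [ABM21]. When no lift is given, the right-hand side still behaves like crystalline cohomology.

**Proposition 1.3. (Proposition 5.3)** *Suppose that $p$ is nilpotent in $k$. Then $W_r\mathrm{HP}(-/k)$ is a symmetric monoidal functor from smooth proper $k$-linear categories to perfect $W_r(k)^{t\mathbb T}$-modules. It commutes with base change in $k$ and in $r$.*

The earlier comparison theorems concern perfect fields, and they use topological periodic cyclic homology $\mathrm{TP}$ as the crystalline theory. For odd $p$, Petrov–Vologodsky [PV19] identified $\mathrm{TP}$ with the periodic cyclic homology of a lift. Devalapurkar–Raksit [DR25] made this $\mathbb Z_p^{t\mathbb T}$-linear over $\mathbb F_p$. Mao [Mao24b], using an observation of Raksit, proved a de-completed version over $\mathbb F_p$ that includes $p=2$.

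In all these results the ideal of the thickening is generated by $p$. In general, the ideal $VW_{r-1}(k)$ need not even be finitely generated, and the key lemma behind the Gauss–Manin argument of [PV19] fails for general divided power thickenings, as its authors point out. We replace it by the following theorem.

**Theorem 1.4. (Theorem 3.3)** *The Tate-valued Frobenius $W_r(k)\to W_r(k)^{tC_p}$ factors naturally through $W_r(k)\to k$, as a map of $\mathbb E_\infty$-rings. The second map $k\to W_r(k)^{tC_p}$ of the factorization is the one supplied by the cyclonic ring $\underline W(k)$.*

On $\pi_0$, this only says that $(Vx)^p$ is divisible by $p$. The $\mathbb E_\infty$-statement is proved by showing that the Frobenius of the geometric fixed points of $\underline W(k)$ factors through $\pi_0$. A pullback and a pushout reduce this to the single ring $\mathrm{THH}(\mathbb F_p)$. For that ring, the circle acts freely on the source of the Frobenius and trivially on its target.

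We turn to slopes. Write $W\mathrm{HH}:=\lim_{r,R}W_r\mathrm{HH}$. In [Kal18, §5], Kaledin predicts that the Hodge-to-de Rham spectral sequence of Hochschild–Witt homology degenerates for smooth proper categories, at least after passing to the limit and inverting $p$.

**Theorem 1.5. (Theorem 6.2)** *Let $\mathcal C$ be smooth and proper over a perfect field $k$ of characteristic $p$. Then each $W\mathrm{HH}_i(\mathcal C/k)$ is finitely generated over $W(k)$ modulo torsion of bounded exponent, and*
$$\mathrm{TP}_i(\mathcal C)[1/p]\cong\bigoplus_{j}W\mathrm{HH}_{i+2j}(\mathcal C/k)[1/p],$$
*where the $j$-th summand is the part with slopes in $[j,j+1)$. The Tate spectral sequence of $W\mathrm{HH}(\mathcal C/k)$ degenerates after inverting $p$.*

We work with Mao's model throughout; over $\mathbb F_p$, it is identified with Kaledin's in [Mao24a, Prop 7.12]. For schemes, Theorem 1.5 is a consequence of [Ill79] and Hesselholt's HKR theorem; see [AB22].

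**Notation.** Tensor products are derived, and are taken over the sphere unless a base is shown. A *$k$-linear category* is a small idempotent-complete stable $k$-linear $\infty$-category. A *$\mathbb T$-ring* is an $\mathbb E_\infty$-ring with a Borel action of the circle $\mathbb T$. Ordinary commutative rings carry the trivial action. We identify $\mathbb T/C_{p^n}$ with $\mathbb T$. For cyclonic spectra and $\underline W(k)$, we follow [Mao24a, §2].

## 2. Frobenius fillers

In this section, we formulate the factorization of a Frobenius in a way that is stable under pullbacks and pushouts. We then construct one basic example.

*Construction* 2.1. Let $B\in\mathrm{CAlg}^{BC_p}$ be an $\mathbb E_\infty$-ring with $C_p$-action. The free object of $\mathrm{CAlg}^{BC_p}$ on the underlying ring of $B$ is $B^{\otimes p}$, so there is an equivariant counit $B^{\otimes p}\to B$. The Tate diagonal is lax symmetric monoidal [NS18, Prop III.3.1], and we obtain an $\mathbb E_\infty$-map
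$$\varphi_B\colon B\longrightarrow (B^{\otimes p})^{tC_p}\longrightarrow B^{tC_p},$$
natural in $B$. For the trivial action, this is the Tate-valued Frobenius of [NS18, §IV.1]. We apply the construction to $\mathbb T$-rings by restricting to $C_p\subset\mathbb T$.

We need the Tate orbit lemma in a form without boundedness hypotheses.

**Lemma 2.2.** *For every $M\in D(\mathbb Z)^{B\mathbb T}$, we have $(M_{hC_p})^{tC_p}=0$.*

*Proof.* The spectrum $M_{hC_p}$ is an equivariant $\mathbb Z^{hC_p}$-module. Hence $(M_{hC_p})^{tC_p}$ is a module over $(\mathbb Z^{hC_p})^{tC_p}$. This ring vanishes by the Tate fixed point lemma [NS18, Lem I.2.2]. □

**Definition 2.3.** *A* Frobenius filler *for a map $q\colon B\to\bar B$ in $\mathrm{CAlg}^{BC_p}$ is a diagonal filler $\lambda\colon\bar B\to B^{tC_p}$ of the naturality square*
$$\begin{array}{ccc} B&\xrightarrow{\varphi_B}&B^{tC_p}\\ {\scriptstyle q}\downarrow&&\downarrow{\scriptstyle q^{tC_p}}\\ \bar B&\xrightarrow{\varphi_{\bar B}}&\bar B^{tC_p}\end{array}$$
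*in $\mathrm{CAlg}$. The data include homotopies for both triangles, and an identification of their composite with the naturality homotopy.*

**Lemma 2.4.** *A Frobenius filler for $q$ induces one for every pushout and every pullback of $q$ in $\mathrm{CAlg}^{BC_p}$, functorially.*

*Proof.* View the square above as a morphism $\varphi_q\colon q\to q^{tC_p}$ of arrows. Fillers can be pre- and postcomposed with morphisms of arrows.

Let $\alpha\colon q\to q'$ be a pushout square. By its universal property, fillers of $\varphi_{q'}$ are the same as fillers of $\varphi_{q'}\alpha\simeq\alpha^{tC_p}\varphi_q$. The given filler provides one.

Let $\beta\colon q'\to q$ be a pullback square. The Tate construction is exact, so $\beta^{tC_p}$ is a pullback square too. Hence fillers of $\varphi_{q'}$ are the same as fillers of $\beta^{tC_p}\varphi_{q'}\simeq\varphi_q\beta$, and again the given filler provides one.

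Both arguments apply in $\mathrm{Fun}(J,\mathrm{CAlg})$ for any index category $J$, which gives the functoriality. □

Put $X:=\tau_{\geq0}\mathbb Z^{tC_p}$, with its residual circle action. Nikolaus–Scholze show that $X\simeq\mathrm{THH}(\mathbb F_p)$ as $\mathbb T$-rings [NS18, §IV.4]. Recall also that $\mathrm{THH}(k)$ is the free $\mathbb T$-ring on the $\mathbb E_\infty$-ring $k$ [NS18, Prop IV.2.2].

**Proposition 2.5.** *The truncation $X\to\mathbb F_p$ admits a Frobenius filler.*

*Proof.* Taking connective covers in the norm sequence gives a fiber sequence $\mathbb Z_{hC_p}\to\mathbb Z\to X$, in which the second map is a map of $\mathbb T$-rings. By Lemma 2.2, the map $\mathbb Z^{tC_p}\to X^{tC_p}$ is an equivalence.

Let $\mathcal E:=(\mathrm{CAlg}^{BC_p})_{/\mathbb F_p}$. Define functors $U,T\colon\mathcal E\to\mathrm{CAlg}_{/\mathbb F_p^{tC_p}}$ by
$$U(B):=\big(B\to\mathbb F_p\xrightarrow{\varphi_{\mathbb F_p}}\mathbb F_p^{tC_p}\big),\qquad T(B):=\big(B^{tC_p}\to\mathbb F_p^{tC_p}\big).$$
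The Frobenius is a natural transformation $\varphi\colon U\to T$. A filler for $X\to\mathbb F_p$ is exactly a factorization of $\varphi_X\colon U(X)\to T(X)$ through $U(X)\to U(\mathbb F_p)$.

Pull back the actions along the multiplication $\mathbb T\times C_p\to\mathbb T$. This turns $\mathbb Z\to X$ into a morphism in $\mathrm{Fun}(B\mathbb T,\mathcal E)$ whose source is a constant diagram. By naturality,
$$U(X)\xrightarrow{\varphi_X}T(X)\xleftarrow{\ \simeq\ }T(\mathbb Z)$$
are morphisms of $B\mathbb T$-diagrams, and the last diagram is constant. Therefore $\varphi_X$ factors through $\operatorname{colim}_{B\mathbb T}U(X)$.

Colimits in slice categories are computed on underlying objects. Since $X$ is the free $\mathbb T$-ring on $\mathbb F_p$, its colimit over $B\mathbb T$ in $\mathrm{CAlg}$ is $\mathbb F_p$. Its colimit in $\mathrm{CAlg}_{/\mathbb F_p}$ is therefore the terminal object. So the map $U(X)\to\operatorname{colim}_{B\mathbb T}U(X)$ is the map $U(X)\to U(\mathbb F_p)$, as required. □

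*Remark* 2.6. The action on $T(X)$ in this proof is the pullback of the residual action along $\mathbb T\to\mathbb T/C_p$. The residual action itself is not trivial.

## 3. The Frobenius of Witt vectors

In this section, we propagate Proposition 2.5 to the geometric fixed points of $\underline W(k)$, and deduce Theorem 1.4.

**Proposition 3.1.** *Let $Y$ be an $\mathbb E_\infty$-ring in $p$-cyclonic spectra. Suppose that its underlying spectrum $Q$ and its fixed points $Y^{C_p}$ are discrete, and put $S:=Y^{\Phi C_p}$. Then $S\to\tau_{\leq1}S$ admits a Frobenius filler, naturally in $Y$.*

*Proof.* The isotropy separation sequence $Q_{hC_p}\to Y^{C_p}\to S$ maps to the norm sequence $Q_{hC_p}\to Q^{hC_p}\to Q^{tC_p}$. Neither middle term has homotopy in positive degrees. So $S$ is connective, and the induced map of $\mathbb T$-rings
$$S\longrightarrow P:=\tau_{\geq0}Q^{tC_p}$$
is an isomorphism on $\pi_i$ for $i\geq2$. Consider the natural diagram of $\mathbb T$-rings
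$$\begin{array}{ccccc} X&\longrightarrow&P&\longleftarrow&S\\ \downarrow&&\downarrow&&\downarrow\\ \mathbb F_p&\longrightarrow&\tau_{\leq1}P&\longleftarrow&\tau_{\leq1}S.\end{array}$$
We have just shown that the right square is a pullback.

The left square is a pushout. Indeed, $Q\otimes_{\mathbb Z}\mathbb Z^{tC_p}\simeq Q^{tC_p}$, as one sees from a two-term free resolution of the abelian group $Q$. The cofiber of $X\to\mathbb Z^{tC_p}$ lies in degrees $\leq-2$, so its tensor product with $Q$ over $\mathbb Z$ lies in degrees $\leq-1$. Hence $P\simeq Q\otimes_{\mathbb Z}X$.

It follows that $P\otimes_X\mathbb F_p\simeq Q\otimes_{\mathbb Z}\mathbb F_p$ is $1$-truncated. The fiber $Q\otimes_{\mathbb Z}\tau_{\geq2}X$ of $P\to P\otimes_X\mathbb F_p$ is $2$-connective. Thus $P\otimes_X\mathbb F_p\simeq\tau_{\leq1}P$.

Now apply Proposition 2.5 and both parts of Lemma 2.4. □

*Construction* 3.2. For a commutative ring $k$ and $r\geq1$, consider the $\mathbb T$-ring
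$$S_r:=\underline W(k)^{\Phi C_{p^{r-1}}}.$$
Put $Y_r:=\underline W(k)^{C_{p^{r-2}}}$ for $r\geq2$, and $Y_1:=\mathrm{Infl}_p\underline W(k)$. The pre-cyclotomic structure of $\underline W(k)$ makes $(Y_r)_r$ a tower of cyclonic $\mathbb E_\infty$-rings [Mao24a, 2.4, 2.6, 2.8]. The underlying ring of $Y_r$ is $W_{r-1}(k)$, with $W_0(k)=0$. Moreover, $Y_r^{C_p}=W_r(k)$ and $Y_r^{\Phi C_p}=S_r$. So there is a cofiber sequence
$$W_{r-1}(k)_{hC_p}\longrightarrow W_r(k)\xrightarrow{\ a\ }S_r,\tag{3.1}$$
whose first map is $V$ on $\pi_0$. Since $V$ is injective with cokernel $k$, we get $\tau_{\leq1}S_r=k$.

Let $q\colon S_r\to k$ be the truncation, and let $\rho:=R^{r-1}\colon W_r(k)\to k$. There is also a non-equivariant $\mathbb E_\infty$-map
$$\iota\colon k\longrightarrow\mathrm{THH}(k)\simeq\mathrm{THH}(k)^{\Phi C_{p^{r-1}}}\longrightarrow S_r .$$
The identification $\pi_0\mathrm{THH}(k)^{C_{p^{r-1}}}=W_r(k)$ is compatible with restriction maps [HM97]. Therefore $qa=\rho$ and $q\iota=\mathrm{id}_k$. These are equalities of maps of ordinary rings, so they involve no choice of homotopy.

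By (3.1) and Lemma 2.2, the map $a^{tC_p}$ is an equivalence of $\mathbb T$-rings. We define
$$\nu_r:=(a^{tC_p})^{-1}\circ\varphi_{S_r}\circ\iota\colon\ k\longrightarrow W_r(k)^{tC_p}.$$

**Theorem 3.3.** *There is a homotopy $\varphi_{W_r(k)}\simeq\nu_r\circ\rho$ of $\mathbb E_\infty$-maps $W_r(k)\to W_r(k)^{tC_p}$, natural in $k$ and $r$.*

*Proof.* Proposition 3.1 gives a natural factorization $\varphi_{S_r}\simeq\lambda q$. Hence
$$a^{tC_p}\varphi_{W_r(k)}\simeq\varphi_{S_r}a\simeq\lambda qa=\lambda q\iota\rho\simeq\varphi_{S_r}\iota\rho .$$
Now invert $a^{tC_p}$. □

## 4. The Cartier isomorphism

In this section, we express the Tate construction of Hochschild–Witt homology as the base change of $\mathrm{THH}$ along $\nu_r$.

*Construction* 4.1. Let $B$ be a $\mathbb T$-ring and $f\colon k\to B$ an $\mathbb E_\infty$-map. Extend $f$ to a map of $\mathbb T$-rings $\mathrm{THH}(k)\to B$, and put
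$$\mathrm{THH}(\mathcal C/f):=\mathrm{THH}(\mathcal C)\otimes_{\mathrm{THH}(k)}B .$$
This is symmetric monoidal in the $k$-linear category $\mathcal C$, and $\mathrm{THH}(\mathcal C/\mathrm{id}_k)=\mathrm{HH}(\mathcal C/k)$.

The cyclotomic Frobenius of $\mathrm{THH}(k)$ is the equivariant extension of the restriction of $\varphi_{\mathrm{THH}(k)}$ to $k$ [NS18, Cor IV.2.3]. Thus its composite with $\mathrm{THH}(k)^{tC_p}\to B^{tC_p}$ is the equivariant extension of $\varphi_Bf$. Here, and from now on, Tate constructions carry the residual action. The cyclotomic Frobenius of $\mathrm{THH}(\mathcal C)$ therefore induces a *Cartier map*
$$c_f\colon\mathrm{THH}(\mathcal C/\varphi_Bf)\longrightarrow\mathrm{THH}(\mathcal C/f)^{tC_p}.$$
It is $\mathbb T$-equivariant, $B^{tC_p}$-linear, and lax symmetric monoidal.

**Definition 4.2.** *A $k$-linear category is* smooth and bounded *if it is equivalent to $\mathrm{Perf}(A)$ for an $\mathbb E_1$-$k$-algebra $A$ such that*

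1. *$A$ is perfect over $A\otimes_kA^{\mathrm{op}}$;*
2. *$A$ lies in the thick subcategory of $D(k)$ generated by the free modules of arbitrary rank.*

This class is closed under base change and tensor products, and it contains the smooth proper categories. It also contains $\mathrm{Perf}(Z)$ for $Z$ smooth, quasi-compact and separated over $k$. For condition 2, use a finite affine cover: a smooth $k$-algebra is a countably presented flat $k$-module, so it has projective dimension at most one.

The next result is a variant, with coefficients in $B$, of results of Lawson [Law21, §13] and Mao [Mao24b]. The dévissage in the bimodule follows Lawson's.

**Proposition 4.3.** *Suppose that $\bigoplus_IB^{tC_p}\to(\bigoplus_IB)^{tC_p}$ is an equivalence for every set $I$. If $\mathcal C$ is smooth and bounded, then $c_f$ is an equivalence.*

*Proof.* We use the following observation from the proof of [NS18, Prop III.1.1]. If $G(M_1,\dots,M_p)$ is exact in each variable and equivariant for cyclic permutations, then $M\mapsto G(M,\dots,M)^{tC_p}$ is exact. Indeed, a cofiber sequence in $M$ gives a finite equivariant filtration whose mixed terms are induced.

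Write $\mathcal C=\mathrm{Perf}(A)$. For an $A$-bimodule $M$, let
$$Z_n(A;M):=(M\otimes A^{\otimes n})^{\otimes p}$$
be the cyclic bar construction with $p$ evenly spaced copies of $M$. It is a simplicial spectrum with $C_p$-action, symmetric monoidal in the pair $(A,M)$. For $M=A$, it is the $p$-fold edgewise subdivision of the cyclic bar construction of $A$. In particular, $Z_\bullet(k;k)$ maps equivariantly to $\mathrm{THH}(k)$, and so to $B$. For an $A\otimes_kA^{\mathrm{op}}$-module $M$, put
$$E_\bullet(M):=Z_\bullet(A;M)\otimes_{Z_\bullet(k;k)}B .$$
By the construction of the cyclotomic Frobenius [NS18, §III.2], the map underlying $c_f$ is the composite
$$\big|A^{\otimes(\bullet+1)}\otimes_{k^{\otimes(\bullet+1)}}B^{tC_p}\big|\longrightarrow\big|E_\bullet(A)^{tC_p}\big|\longrightarrow\big|E_\bullet(A)\big|^{tC_p},$$
where the first map is induced by Tate diagonals. We show that both maps are equivalences.

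*The first map.* Fix $n$ and put $K:=k^{\otimes(n+1)}$. For a $K$-module $N$, the Tate diagonal gives a map
$$N\otimes_KB^{tC_p}\longrightarrow(N^{\otimes p}\otimes_{K^{\otimes p}}B)^{tC_p}$$
between exact functors of $N$. Let $N=\bigoplus_IK$. The $C_p$-set $I^p$ consists of the diagonal and free orbits, so the map becomes $\bigoplus_IB^{tC_p}\to(\bigoplus_IB)^{tC_p}$. It is therefore an equivalence on the thick subcategory generated by free modules. This subcategory contains $A^{\otimes(n+1)}$, by condition 2.

*The second map.* The map $|E_\bullet(M)^{tC_p}|\to|E_\bullet(M)|^{tC_p}$ is a transformation between exact functors of $M$. By condition 1, it suffices to treat $M=A\otimes_kA$.

Let $\mathrm{Bar}_\bullet(A):=A^{\otimes(\bullet+2)}$ be the two-sided bar construction. Cutting the circle at its $p$ marked points gives $Z_\bullet(A;A\otimes A)\simeq\mathrm{Bar}_\bullet(A)^{\otimes p}$. Since $A\otimes_kA=(A\otimes A)\otimes_{k\otimes k}k$, we obtain
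$$E_\bullet(A\otimes_kA)\simeq\mathrm{Bar}_\bullet(A)^{\otimes p}\otimes_{\mathrm{Bar}_\bullet(k)^{\otimes p}}B .$$
Insertion of the unit splits $\mathrm{Bar}_\bullet(k)$ as an augmented simplicial $\mathbb E_\infty$-ring, and compatibly splits its module $\mathrm{Bar}_\bullet(A)$. The map $\mathrm{Bar}_\bullet(k)^{\otimes p}\to B$ factors through the colimit $k^{\otimes p}$, so it extends to the split diagram. Hence $E_\bullet(A\otimes_kA)$ is a split simplicial object of $\mathrm{Sp}^{BC_p}$, and every functor preserves its colimit. □

**Lemma 4.4.** *For every $k$-linear category $\mathcal C$, there is a natural cofiber sequence of spectra with $\mathbb T$-action*
$$W_{r-1}\mathrm{HH}(\mathcal C/k)_{hC_p}\longrightarrow W_r\mathrm{HH}(\mathcal C/k)\longrightarrow\mathrm{THH}(\mathcal C/\iota),$$
*where $W_0\mathrm{HH}=0$. The second map is lax symmetric monoidal, and becomes an equivalence after applying $(-)^{tC_p}$.*

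*Proof.* Geometric fixed points are symmetric monoidal and preserve colimits, and $\mathrm{THH}(\mathcal C)$ is cyclotomic. Thus the geometric $C_{p^{r-1}}$-fixed points of $\mathrm{THH}(\mathcal C)\otimes_{\mathrm{THH}(k)}\underline W(k)$ are $\mathrm{THH}(\mathcal C)\otimes_{\mathrm{THH}(k)}S_r$. The sequence is then isotropy separation. Lemma 2.2 applies to its first term, since $W_{r-1}\mathrm{HH}(\mathcal C/k)$ is an equivariant $W_{r-1}(k)$-module. □

**Corollary 4.5.** *There is a natural lax symmetric monoidal map*
$$\mathrm{THH}(\mathcal C/\nu_r)\longrightarrow W_r\mathrm{HH}(\mathcal C/k)^{tC_p}$$
*of $\mathbb T$-equivariant $W_r(k)^{tC_p}$-modules. If $\mathcal C$ is smooth and bounded, then it is an equivalence, and*
$$\mathrm{THH}(\mathcal C/\nu_r)^{h\mathbb T}\simeq W_r\mathrm{HP}(\mathcal C/k).$$

*Proof.* The map is $c_\iota$, transported along Lemma 4.4. The ring $S_r$ satisfies the hypothesis of Proposition 4.3. Indeed, by (3.1) and Lemma 2.2, we may replace $\bigoplus_IS_r$ by $\bigoplus_IW_r(k)$, and Tate cohomology of $C_p$ commutes with direct sums of abelian groups.

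For the last formula, recall that $(M^{tC_p})^{h\mathbb T}\simeq(M^{t\mathbb T})^\wedge_p$ when $M$ is bounded below [NS18, Lem II.4.2]. The exact functor $\mathrm{THH}(A;-)$ sends $A\otimes_kA$ to $A\otimes_{k\otimes k}k$, which is bounded below. By smoothness, $\mathrm{THH}(\mathcal C)$ is bounded below. By Lemma 4.4 and induction, all the spectra $W_r\mathrm{HH}(\mathcal C/k)$ have the same lower bound. □

## 5. The crystalline comparison

In this section, we combine the factorization of the Frobenius with the Cartier isomorphism.

**Theorem 5.1.** *Let $\tilde{\mathcal C}$ be a $W_r(k)$-linear category, and put $\mathcal C:=\tilde{\mathcal C}\otimes_{W_r(k)}k$. There is a diagram*
$$\mathrm{HH}(\tilde{\mathcal C}/W_r(k))^{tC_p}\longleftarrow\mathrm{THH}(\tilde{\mathcal C}/\varphi_{W_r(k)})\simeq\mathrm{THH}(\mathcal C/\nu_r)\longrightarrow W_r\mathrm{HH}(\mathcal C/k)^{tC_p}$$
*of $\mathbb T$-equivariant $W_r(k)^{tC_p}$-modules. It is natural in $(k,r,\tilde{\mathcal C})$ and lax symmetric monoidal in $\tilde{\mathcal C}$. If $\tilde{\mathcal C}$ is smooth and bounded, then both arrows are equivalences, and*
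$$\mathrm{HP}(\tilde{\mathcal C}/W_r(k))\simeq W_r\mathrm{HP}(\mathcal C/k).$$

*Proof.* The $\mathbb T$-ring $\mathrm{THH}(W_r(k))$ is free on $W_r(k)$. So Theorem 3.3 identifies the equivariant extension of $\varphi_{W_r(k)}$ with the composite
$$\mathrm{THH}(W_r(k))\longrightarrow\mathrm{THH}(k)\longrightarrow W_r(k)^{tC_p},$$
whose second map extends $\nu_r$. Since
$$\mathrm{THH}(\mathcal C)\simeq\mathrm{THH}(\tilde{\mathcal C})\otimes_{\mathrm{THH}(W_r(k))}\mathrm{THH}(k),$$
this gives the middle equivalence.

The right arrow is Corollary 4.5. The left arrow is the same corollary in length one over the base ring $W_r(k)$, for which $\nu_1=\varphi_{W_r(k)}$. If $\tilde{\mathcal C}$ is smooth and bounded, then so is $\mathcal C$. The corollary then shows that both arrows are equivalences, and identifies the homotopy $\mathbb T$-fixed points. □

**Corollary 5.2.** *Let $k$ be any commutative ring, and let $\tilde{\mathcal C}$ be smooth and proper over $W(k)$, with reduction $\mathcal C$. Then*
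$$\mathrm{HP}(\tilde{\mathcal C}/W(k))\simeq\big(W\mathrm{HH}(\mathcal C/k)^{t\mathbb T}\big)^\wedge_p .$$

*Proof.* The $W(k)$-module $\mathrm{HH}(\tilde{\mathcal C}/W(k))$ is perfect, so it is the limit of its base changes to the rings $W_r(k)$. Tate constructions commute with limits of uniformly bounded below towers. Now pass to the limit in Theorem 5.1. □

**Proposition 5.3.** *Suppose that $p$ is nilpotent in $k$.*

1. *The functor $W_r\mathrm{HP}(-/k)$, from smooth and bounded categories to $W_r(k)^{t\mathbb T}$-modules, is symmetric monoidal.*
2. *If $\mathcal C$ is smooth and proper, then $W_r\mathrm{HP}(\mathcal C/k)$ is perfect, with dual $W_r\mathrm{HP}(\mathcal C^{\mathrm{op}}/k)$.*
3. *If $\mathcal C$ is smooth and bounded, $k\to k'$ is a ring map and $s\leq r$, then*
$$W_r\mathrm{HP}(\mathcal C/k)\otimes_{W_r(k)^{t\mathbb T}}W_s(k')^{t\mathbb T}\simeq W_s\mathrm{HP}(\mathcal C\otimes_kk'/k').$$

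*Proof.* Put $B:=W_r(k)^{tC_p}$ and $\mathcal M:=\mathrm{Mod}_B(\mathrm{Sp}^{B\mathbb T})$. Since $p$ is nilpotent in $W_r(k)$, we have $B^{h\mathbb T}=W_r(k)^{t\mathbb T}$, with homotopy ring $W_r(k)[t^{\pm1}]$. The Euler class $e$ of the residual circle $\mathbb T/C_p$ maps to $pt$, so it is nilpotent.

The cofiber $B/e$ is a shift of the compact generator $\mathbb T_+\otimes B$ of $\mathcal M$. Hence $B$ generates $\mathcal M$. For large $n$, the object $B$ is a retract of $B/e^n$, which is a finite extension of shifts of $B/e$. Hence $B$ is also compact. By the Schwede–Shipley theorem [Lur17, Prop 7.1.2.7], the functor
$$(-)^{h\mathbb T}\colon\mathcal M\longrightarrow\mathrm{Mod}_{W_r(k)^{t\mathbb T}}$$
is a symmetric monoidal equivalence. Its inverse is extension of scalars, so these equivalences commute with base change.

By Corollary 4.5, it suffices to check the assertions for $\mathrm{THH}(-/\nu_r)$. This functor is symmetric monoidal, and it commutes with base change because $\nu_r$ is natural. Finally, a smooth proper category is dualizable, with dual its opposite. □

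*Remark* 5.4. The middle equivalence of Theorem 5.1 holds for all categories. It is a de-completed comparison in the spirit of [Mao24b]. The completed comparison needs a finiteness hypothesis when $p=2$: its limit over $r$ fails for $\mathbb F_2$ viewed as a $\mathbb Z_2$-algebra [PV19, DR25]. For odd $p$ and general $k$, we do not know whether the hypothesis can be dropped.

## 6. Slopes

In this section, $k$ is a perfect field of characteristic $p$, $W:=W(k)$, and $\sigma$ is the Frobenius of $W$. We begin with a lemma on isocrystals.

Let $\mathcal A$ be the quotient of the category of abelian groups by those killed by a power of $p$. For a finitely generated $W$-module $L$, put
$$\Pi(L):=\prod_{n\geq0}L/p^nL,\qquad s(x)_n:=x_{n+1}\bmod p^n .$$
The shift $s$ is an automorphism of $\Pi(L)$ in $\mathcal A$. As an object of $\mathcal A$, the group $\Pi(L)$ depends only on $L[1/p]$, functorially for semilinear maps. We let $W$ act on the $n$-th factor through $\sigma^n$.

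**Lemma 6.1.** *Let $\phi$ be a $\sigma$-linear automorphism of $L[1/p]$. Then $s-\phi$ is an epimorphism of $\Pi(L)$ in $\mathcal A$. Its kernel is $W$-linearly isogenous to a lattice in the part of $L[1/p]$ with slopes in $[0,1)$, and $s$ corresponds to $\phi$.*

*Proof.* By the slope decomposition, there are three cases. In each of them we may choose the lattice $L$.

*Slopes $<0$.* Choose $L$ on which $\phi^{-1}$ is integral and topologically nilpotent. Then $1-\phi^{-1}s$ is invertible by a geometric series, and $s-\phi=-\phi(1-\phi^{-1}s)$.

*Slopes $\geq1$.* Choose $L$ with $\phi L\subset pL$. Define $g$ on $\Pi(L)$ by $g(x)_0=0$ and $g(x)_{n+1}=\phi x_n$. Then $1-g$ is triangular with identity diagonal, hence invertible, and $s-\phi=s(1-g)$.

*Slopes in $[0,1)$.* Choose $L$ stable under $\phi$ and under $v:=p\phi^{-1}$, which is topologically nilpotent. Solving recursively shows that $s-\phi$ is surjective. The map
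$$L\longrightarrow\ker(s-\phi),\qquad y\longmapsto(\phi^ny)_n$$
is $W$-linear and carries $\phi$ to $s$. Its kernel is $\bigcap_nv^nL=0$.

Given $x\in\ker(s-\phi)$, choose lifts $x_n\in L$ with $x_0=0$, and write $x_{n+1}=\phi x_n+p^nb_n$. Put $y:=\sum_{j\geq0}v^{j+1}b_j$. Then
$$\phi^ny\equiv\sum_{j<n}p^{j+1}\phi^{n-1-j}b_j=px_n\pmod{p^n}.$$
So the cokernel is killed by $p$. □

Let $\mathcal C$ be smooth and proper over $k$. Write $E:=\mathrm{THH}(\mathcal C)$, $M_i:=\mathrm{TC}^-_i(\mathcal C)$ and $N_i:=\mathrm{TP}_i(\mathcal C)$. We use the following known facts.

**(a)** We have $\mathrm{TC}^-_*(k)=W[u,t]/(ut-p)$ and $\mathrm{TP}_*(k)=W[t^{\pm1}]$, with $t$ in degree $-2$. The canonical map inverts $t$. The Frobenius $\varphi$ is $\sigma$-linear, with $\varphi(t)=pt$ and $\varphi(u)=t^{-1}$ [NS18, §IV.4], [BMS19, §6].

**(b)** The module $E$ lies in the thick subcategory of $\mathrm{Mod}_{\mathrm{THH}(k)}(\mathrm{Sp}^{B\mathbb T})$ generated by the unit, and $\varphi$ induces $E[u^{-1}]\simeq E^{tC_p}$ [AMN18]. Consequently $M_i$ and $N_i$ are finitely generated over $W$, and $\mathrm{can},\varphi\colon M_i\to N_i$ are isogenies. Slopes on $N_i[1/p]$ refer to $\phi:=\varphi\circ\mathrm{can}^{-1}$.

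**(c)** We have $W\mathrm{HH}(\mathcal C/k)\simeq\mathrm{TR}(\mathcal C)$ as topological Cartier modules. This is [Mao24a, Cor 4.2]. The result there is stated over $\mathbb F_p$, and it applies here because $\underline W(k)\simeq\mathrm{THH}(k)\otimes_{\mathrm{THH}(\mathbb F_p)}\underline W(\mathbb F_p)$. Indeed, both sides are the quotient of $\mathrm{THH}(k)$ by the Bökstedt class [HM97].

**Theorem 6.2.** *Let $\mathcal C$ be smooth and proper over $k$.*

1. *The torsion of $W\mathrm{HH}_i(\mathcal C/k)$ is killed by a power of $p$, and the quotient by it is finite free over $W$.*
2. *The isocrystal $(W\mathrm{HH}_{i+2j}(\mathcal C/k)[1/p],\,p^jF)$ is the part of $(\mathrm{TP}_i(\mathcal C)[1/p],\phi)$ with slopes in $[j,j+1)$.*
3. *The $\mathbb T$-Tate spectral sequence of $W\mathrm{HH}(\mathcal C/k)$ degenerates at its initial page after inverting $p$.*

*Proof.* By (c) and [NS18, Thm II.4.10], the spectrum $W\mathrm{HH}(\mathcal C/k)$ is the fiber of
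$$\delta\colon\prod_{n\geq0}E^{hC_{p^n}}\longrightarrow\prod_{n\geq0}(E^{tC_p})^{hC_{p^n}},\qquad\delta(x)_n=\mathrm{can}(x_{n+1})-\varphi(x_n).$$
In this description, $F$ is the shift followed by restriction of fixed points, and $W=\mathrm{TR}_0(k)$ acts on $x_n$ through $\sigma^n$.

For $G\in D(\mathbb Z)^{B\mathbb T}$, the Gysin sequence identifies $G^{hC_{p^n}}$ with the quotient of $G^{h\mathbb T}$ by $p^n$ times the Euler class. The Euler class is $t$ for $E$, and $pt$ for $E^{tC_p}$. We obtain injections
$$M_i/p^ntM_{i+2}\hookrightarrow\pi_iE^{hC_{p^n}},\qquad N_i/p^{n+1}N_i\hookrightarrow\pi_i(E^{tC_p})^{hC_{p^n}},$$
compatible with $\mathrm{can}$, $\varphi$ and restriction. Their cokernels embed in the torsion of $M_{i+1}$ and of $N_{i-1}$ respectively. So they are killed by a power of $p$ that does not depend on $n$.

Now $pM_i\subset tM_{i+2}$, and $\mathrm{can}\colon M_i\to N_i$ is an isogeny. Thus, in $\mathcal A$, both the source and the target of $\pi_i\delta$ are identified with $\Pi(N_i)$. Under these identifications, $\pi_i\delta=s-\phi$ and $F=s$.

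By Lemma 6.1, the map $\pi_{i+1}\delta$ is an epimorphism in $\mathcal A$. Hence $W\mathrm{HH}_i(\mathcal C/k)$ is isogenous to $\ker\pi_i\delta$, and so to a lattice in the part of $N_i[1/p]$ with slopes in $[0,1)$. This proves assertion 1, and assertion 2 for $j=0$. For general $j$, use the isomorphism $t^j\colon N_{i+2j}\to N_i$, which carries $p^j\phi$ to $\phi$.

For assertion 3, we use the slope argument of Bloch and Illusie. The map $F$ is equivariant with respect to the $p$-fold cover of the circle. It therefore acts on the homotopy fixed point spectral sequence of $W\mathrm{HH}(\mathcal C/k)$, by $p^jF$ on the term $H^{2j}(B\mathbb T,W\mathrm{HH}_i)$. After inverting $p$, this term has slopes in $[j,j+1)$. The differentials are $W$-linear, commute with this action, and strictly increase $j$. So they vanish after inverting $p$. The Tate spectral sequence is obtained by inverting $t$, and the result follows. □

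*Remark* 6.3. Inverting $p$ is necessary. For a supersingular K3 surface $Z$, the group $\mathrm{TR}_{-2}(Z)=H^2(Z,W\mathcal O_Z)$ is not finitely generated, and it supports a nonzero differential [Ill79, AB22].
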